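\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dom}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the Aharonov--Bohm resolvent expansions]
{A short proof of the low energy resolvent expansions for the multipole Aharonov--Bohm Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the convergent expansions at zero energy, due to Christiansen, Datchev and Yang, for the resolvent of the Aharonov--Bohm Hamiltonian with several poles. One argument covers integer and non-integer total flux. An exact boundary condition moves the problem to a disk, where it is coercive at zero energy, and the Bessel recurrence expresses this boundary condition in terms of its lowest modes. The expansions then come from a Neumann series. No Fredholm theory, model resolvent, or black-box expansion is used.
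\end{abstract}

\maketitle

\section{Introduction}

We reprove, by an elementary method, the low energy resolvent expansions of Christiansen, Datchev and Yang \cite{cdy1} for the Aharonov--Bohm Hamiltonian \cite{ab}. Identify $\R^2$ with $\C$, let $S=\{s_1,\dots,s_n\}$ be a set of distinct points, and put
\[
P=(-i\nabla-\vec A)^2,\qquad \vec A(x)=\sum_{k=1}^n\alpha_k\nabla\arg(x-s_k),\qquad \alpha_k\in\R .
\]
We take the Friedrichs extension from $C_c^\infty(\R^2\setminus S)$, and give its domain $\dom$ the graph norm. A pole with integer flux can be removed by a change of gauge, so we assume throughout that at least one $\alpha_k$ is not an integer. (In \cite[Section 2.1]{cdy1} none of them is.) The shape of the expansion depends on the \emph{total flux}
\[
\beta=\alpha_1+\dots+\alpha_n .
\]

\subsection{Wave asymptotics}
One reason to want these expansions is that they determine how waves decay. Suppose no three poles are collinear and $f\in C_c^\infty(\R^2\setminus S)$. On compact sets, the wave $P^{-1/2}\sin(t\sqrt P)f$ is then $O(t^{-1}(\log t)^{-2})$ if $\beta\in\Z$, is exponentially small if $\beta\in\frac12+\Z$, and is $O(t^{-1-2\dist(\beta,\Z)})$ otherwise. The precise asymptotics \cite[Theorem 1]{cdy1} are deduced in \cite{cdy2} from Theorems \ref{t:int} and \ref{t:nonint} below and the high energy estimates of \cite{my}. We do not repeat that deduction.

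\subsection{Low energy resolvent expansions}
For $\operatorname{Im}\lambda>0$ let $R(\lambda)=(P-\lambda^2)^{-1}$. We use the same notation for its continuation on $\Lambda$, the Riemann surface of $\log\lambda$. Write $L^2_c$ for the compactly supported functions in $L^2=L^2(\R^2)$, and $\dom_\loc$ for the functions $u$ with $\chi u\in\dom$ for all $\chi\in C_c^\infty(\R^2)$. For $x=re^{i\theta}$ with $r>\rho_0:=\max|s_k|$ we have
\begin{equation}\label{e:phi}
\vec A=\nabla\phi+\beta\nabla\theta,\qquad \phi(x):=\sum_{k=1}^n\alpha_k\arg(1-s_k/x).
\end{equation}
Here $\arg$ is the principal branch, so $\phi$ is smooth and single valued.

\subsubsection{Resolvent for integer total flux}
The first result is \cite[Theorem 2]{cdy1}, together with the first remark following it there.

\begin{thm}\label{t:int}
Let $\beta\in\Z$. There is exactly one $G\in\dom_\loc$ such that $PG=0$ and $\log r-e^{-i(\phi+\beta\theta)}G$ is bounded as $r\to\infty$. This difference has a limit $C_{\vec A}$. Put
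\[
a=\log2-\gamma-C_{\vec A}+\frac{\pi i}2,
\]
where $\gamma$ is Euler's constant. There are operators $B_{2j,k}\colon L^2_c\to\dom_\loc$ such that, for each $\chi\in C_c^\infty(\R^2)$,
\begin{equation}\label{e:int}
\chi R(\lambda)\chi=\sum_{j=0}^\infty\sum_{k=-j-1}^{j}\chi B_{2j,k}\chi\,\lambda^{2j}(\log\lambda-a)^k .
\end{equation}
For each $\varphi>0$ there is $\epsilon>0$ such that the sum of the $L^2\to\dom$ norms of the terms converges uniformly on $\{\lambda\in\Lambda:|\lambda|<\epsilon,\ |\arg\lambda|\le\varphi\}$. The $B_{2j,k}$ with $k\ne0$ have finite rank, and $B_{0,-1}f=\frac1{2\pi}\big(\int f\bar G\big)G$.
\end{thm}

\subsubsection{Resolvent for non-integer total flux}
The second result is \cite[Theorem 3]{cdy1}.

\begin{thm}\label{t:nonint}
Let $\beta\notin\Z$, $\mu_m=\dist(\beta,\Z)$ and $\mu_M=1-\mu_m$. There are operators $B_{j,k},B'_{j,k}\colon L^2_c\to\dom_\loc$, of finite rank when $k>0$, such that, for each $\chi\in C_c^\infty(\R^2)$,
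\begin{equation}\label{e:nonint}
\chi R(\lambda)\chi=\sum_{j=0}^\infty\sum_{k=0}^\infty\chi B_{j,k}\chi\,\lambda^{2(j+k\mu_m)}
+\sum_{j=0}^\infty\sum_{k=1}^\infty\chi B'_{j,k}\chi\,\lambda^{2(j+k\mu_M)} .
\end{equation}
There is $\epsilon>0$ such that the sum of the $L^2\to\dom$ norms of the terms converges uniformly on $\{\lambda\in\Lambda:|\lambda|<\epsilon\}$.
\end{thm}

\noindent\textbf{Remarks.} 1. As in \cite{cdy1} (see Section 4.3 there), $\epsilon$ may depend on $\chi$, while the operators $B$, $B'$ and the constant $a$ do not.

\noindent 2. It is enough to prove the convergence statements, and to prove the identities \eqref{e:int} and \eqref{e:nonint} for small $\lambda$ on the positive imaginary axis. The series then supply the continuation of $\chi R(\lambda)\chi$ near zero, so its existence need not be known in advance.

\subsection{Meromorphic continuation of the resolvent}
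Yang \cite[Section 3]{my} proved that $R(\lambda)\colon L^2_c\to\dom_\loc$ is meromorphic on all of $\Lambda$. We use this fact only to recover \cite[Theorem 4]{cdy1} as a corollary of Theorem \ref{t:nonint}.

\begin{thm}\label{t:riem}
Let $\beta=p/q$ in lowest terms, with $q\ge2$. Then $R(\lambda)\colon L^2_c\to\dom_\loc$ is meromorphic on $\Lambda_q$, the smallest Riemann surface on which $\lambda$ and $\lambda^{2/q}$ are both analytic.
\end{thm}

\subsection{Background and context}
The proofs in \cite{cdy1} begin by cutting the plane along segments between the poles and conjugating $P$ to a compactly supported perturbation of a model operator. For integer flux, the expansion is then taken from the black-box theory of Christiansen and Datchev \cite{cd2}. For non-integer flux, the one-pole resolvent is expanded using Bessel asymptotics for large order. An identity of Vodev \cite{vodev} and a Fredholm argument related to \cite{MuSt} give an expansion which might be singular at zero. A second use of the identity, with a uniqueness theorem, excludes the singular terms.

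The present proof replaces these steps by two observations. First, one non-integer flux makes the magnetic energy coercive on a disk containing $S$, with no boundary condition. The zero energy operator can therefore be taken to be the identity, and no singular terms arise. Second, the dependence of the exterior Dirichlet-to-Neumann map on $\lambda$ is generated from its lowest modes by the recursion \eqref{e:rec}. An induction gives both the uniformity in the angular momentum and the finite rank statements. Since we rely on positivity, we do not recover the results of \cite{cd2} for general black boxes.

The individual tools are known. Truncation by a Dirichlet-to-Neumann condition is classical \cite{mm,kg}; see \cite{gs} for estimates on this map down to zero frequency. We do not claim its use at low frequency as new. Complete low frequency expansions for planar exterior problems go back at least to Weck and Witsch \cite{ww} and Kleinman and Vainberg \cite{kv}. Lemma \ref{l:poinc} rests on the Hardy inequality of Laptev and Weidl \cite{lw}. Summing the logarithms by inverting a rank one perturbation, and the formula for $a$, follow \cite{cd,cd2}. For other magnetic threshold expansions see \cite{gk,kov}, and for a recent application of Theorems \ref{t:int} and \ref{t:nonint} to Strichartz estimates see \cite{yz}.

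\subsection{Plan of the paper}
Section \ref{s:pre} contains the reduction to a disk and everything that is common to the two cases. Theorem \ref{t:int} is proved in Section \ref{s:int}, and Theorems \ref{t:nonint} and \ref{t:riem} in Section \ref{s:nonint}.

\subsection*{List of Notation}
\begin{itemize}
\item $\nabla_A=\nabla-i\vec A$, so that $P=-\nabla_A\cdot\nabla_A$.
\item $D=\{|x|<\rho\}$, where $\rho>\rho_0$ is arbitrary, and $z=-i\lambda\rho$.
\item $\nu_l=|l-\beta|$ for $l\in\Z$.
\item $\mu_\pm=\min\{\nu_l:\pm(l-\beta)>0\}$. Thus $\mu_+=\mu_-=1$ if $\beta\in\Z$, and $\{\mu_+,\mu_-\}=\{\mu_m,\mu_M\}$ otherwise.
\end{itemize}

\section{Preliminaries}\label{s:pre}

Except when discussing where a series converges, we take $\lambda$ on the positive imaginary axis, so that $z>0$.

\subsection{Operators and domains}
The form domain of $P$ is the closure of $C_c^\infty(\R^2\setminus S)$ in the norm $\|u\|_{L^2}+\|\nabla_Au\|_{L^2}$. The domain $\dom$ consists of those $u$ in the form domain for which $Pu$, as a distribution on $\R^2\setminus S$, is in $L^2$. Since
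\begin{equation}\label{e:comm}
[P,\chi]=-2\nabla\chi\cdot\nabla_A-\Delta\chi,
\end{equation}
multiplication by $\chi\in C_c^\infty(\R^2)$ preserves $\dom$. By elliptic regularity, $\dom_\loc\subset H^2_\loc(\R^2\setminus S)$.

Let $V_0$ be the space of smooth functions on $\overline D$ which vanish near $S$. Let $V\subset L^2(D)$ be its closure in the norm $\|u\|_{L^2(D)}+\|\nabla_Au\|_{L^2(D)}$. Elements of $\dom_\loc$ restrict to elements of $V$.

\begin{lem}\label{l:poinc}
There is $C$ such that $\|u\|_{L^2(D)}\le C\|\nabla_Au\|_{L^2(D)}$ for all $u\in V$.
\end{lem}

\begin{proof}
We may assume $u\in V_0$. Choose $k$ with $\alpha_k\notin\Z$, and a disk $D'\subset D$ centered at $s_k$ whose closure contains no other pole. On $D'$ the other poles contribute to $\vec A$ the gradient of a smooth real function $\psi$. In polar coordinates $(r',\theta')$ about $s_k$ we have $r'|\nabla_Au|\ge|(\partial_{\theta'}-i\alpha_k)(e^{-i\psi}u)|$. Parseval's identity in $\theta'$ gives
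\[
\int_{D'}|\nabla_Au|^2\ge\dist(\alpha_k,\Z)^2\int_{D'}\frac{|u|^2}{|x-s_k|^2}\ge c\int_{D'}|u|^2,\qquad c>0 .
\]
Now apply the Poincar\'e inequality $\|w\|_{L^2(D)}\le C(\|\nabla w\|_{L^2(D)}+\|w\|_{L^2(D')})$ to $w=|u|$, and use the diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$.
\end{proof}

For $r>\rho_0$ and $l\in\Z$ set
\[
u_l(r)=\frac1{\sqrt{2\pi}}\int_0^{2\pi}e^{-i\phi-il\theta}\,u(re^{i\theta})\,d\theta .
\]
By \eqref{e:phi},
\begin{equation}\label{e:ode}
(Pu)_l=-u_l''-r^{-1}u_l'+\nu_l^2r^{-2}u_l .
\end{equation}
Because $\vec A$ and $\phi$ are smooth near $\partial D$, the trace theorem shows that $\sum_l(1+\nu_l)|u_l(\rho)|^2$ is a bounded quadratic form on $V$. By this and Lemma \ref{l:poinc}, the inner product
\[
\langle u,v\rangle_V=\int_D\nabla_Au\cdot\overline{\nabla_Av}+\sum_l\nu_l\,u_l(\rho)\overline{v_l(\rho)}
\]
defines an equivalent norm on $V$. We use it from now on, in particular to form the adjoints of the bounded operators
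\[
\iota\colon V\to L^2(D),\quad \iota u=u,\qquad\qquad \tau\colon V\to\ell^2(\Z),\quad \tau u=(u_l(\rho))_{l\in\Z}.
\]
For $u\in\dom_\loc$ and $v\in V_0$, Green's formula on $D$ reads
\begin{equation}\label{e:green}
\langle u,v\rangle_V=\int_D(Pu)\bar v+\sum_l\big(\rho u_l'(\rho)+\nu_lu_l(\rho)\big)\overline{v_l(\rho)} .
\end{equation}

\subsection{Reduction to a disk}
We need the following standard properties of the modified Bessel function $K_\nu$; see \cite[Sections 10.25--10.32]{dlmf}. It is positive on $(0,\infty)$. For $\kappa>0$, the solutions of $u''+r^{-1}u'-\nu^2r^{-2}u=\kappa^2u$ which are square integrable at infinity are the multiples of $K_\nu(\kappa r)$. It satisfies
\begin{equation}\label{e:K}
K_{-\nu}=K_\nu,\qquad zK_\nu'+\nu K_\nu=-zK_{\nu-1},\qquad zK_{\nu+1}=2\nu K_\nu+zK_{\nu-1}.
\end{equation}
Finally, there are entire functions $E_\mu$, $F_\mu$ such that
\begin{align}
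K_0(z)&=-\big(\log(z/2)+\gamma\big)\big(1+z^2E_0(z^2)\big)+z^2F_0(z^2),\label{e:K0}\\
z^\mu K_\mu(z)&=E_\mu(z^2)+z^{2\mu}F_\mu(z^2),\qquad E_\mu(0)\ne0,\qquad\text{for }0<\mu<1.\label{e:Kmu}
\end{align}

Put $t_\nu=zK_{\nu-1}(z)/K_\nu(z)>0$. The last identity in \eqref{e:K} becomes
\begin{equation}\label{e:rec}
t_{\nu+1}=\frac{z^2}{2\nu+t_\nu}.
\end{equation}
In particular, the diagonal operator $T$ on $\ell^2(\Z)$ with entries $t_{\nu_l}$ is bounded and nonnegative. As $\lambda^2<0$, we may define a bounded operator on $V$ by
\[
U(\lambda)=(I-\lambda^2\iota^*\iota+\tau^*T\tau)^{-1}.
\]

\begin{lem}\label{l:disk}
If $f\in L^2$ is supported in $D$, then $(R(\lambda)f)|_D=U(\lambda)\iota^*f$.
\end{lem}

\begin{proof}
Let $u=R(\lambda)f$. Since $u\in L^2$, \eqref{e:ode} shows that $u_l(r)$ is a multiple of $K_{\nu_l}(zr/\rho)$ for $r\ge\rho$. Hence $\rho u_l'(\rho)+\nu_lu_l(\rho)=-t_{\nu_l}u_l(\rho)$ by \eqref{e:K}. Inserting this and $Pu=f+\lambda^2u$ in \eqref{e:green} gives $u=\iota^*f+\lambda^2\iota^*\iota u-\tau^*T\tau u$ in $V$.
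\end{proof}

\subsection{Series expansion in the disk}
Let $\omega_1,\dots,\omega_d$ be scalar functions of $\lambda$. By a \emph{series in $\lambda^2,\omega_1,\dots,\omega_d$} we mean a power series which converges absolutely near $0\in\C^{d+1}$, evaluated at $(\lambda^2,\omega_1,\dots,\omega_d)$ when these numbers are small. If its coefficients are operators, we call it \emph{admissible} when the coefficient of each monomial containing some $\omega_i$ has finite rank, with a bound that may depend on the monomial but not on $\rho$.

Admissibility is preserved by sums and products, and by forming the Neumann series of a series without constant term. It is also preserved by substituting for each $\omega_i$ a scalar series, without constant term, in $\lambda^2$ and new variables. Indeed, in each case a new coefficient is a linear combination of a fixed finite number of products of old coefficients. Unless its monomial involves only the variable $\lambda^2$, each of these products has one of the finite rank coefficients as a factor.

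Let $T_1$ be $T$ with the entry at $l=\beta$ replaced by zero, so that $T_1=T$ if $\beta\notin\Z$. Set
\[
N(\lambda)=(I-\lambda^2\iota^*\iota+\tau^*T_1\tau)^{-1}.
\]
The next lemma is the main step.

\begin{lem}\label{l:main}
$N(\lambda)$ is an admissible series in $\lambda^2,t_{\mu_+},t_{\mu_-}$, with constant term $I$.
\end{lem}

\begin{proof}
Let $\mu$ be $\mu_+$ or $\mu_-$, and define
\[
\Phi_0(w,\xi)=\xi,\qquad \Phi_{m+1}(w,\xi)=\frac{-\rho^2w}{2(\mu+m)+\Phi_m(w,\xi)} .
\]
By \eqref{e:rec}, $t_{\mu+m}=\Phi_m(\lambda^2,t_\mu)$. By induction, on the bidisk $\{\rho^2|w|<\mu^2,\ |\xi|<\mu\}$ each $\Phi_m$ is holomorphic, vanishes at the origin, and obeys $|\Phi_m|<\mu$. Cauchy's estimates therefore hold uniformly in $m$. So the diagonal operator with entries $(\Phi_m)_{m\ge0}$ has a Taylor series which converges absolutely in operator norm on this bidisk. Moreover,
\[
\partial_\xi\Phi_{m+1}=\frac{\rho^2w\,\partial_\xi\Phi_m}{(2(\mu+m)+\Phi_m)^2},
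\]
so $\partial_\xi\Phi_m$ is divisible by $w^m$. Thus for $k\ge1$ the Taylor coefficient of $w^j\xi^k$ has nonzero entries only where $m\le j$, and its rank is at most $j+1$.

The blocks of $T_1$ with $l>\beta$ and with $l<\beta$ are these diagonal operators, for $\mu=\mu_+$ and $\mu=\mu_-$ respectively. Hence $\lambda^2\iota^*\iota-\tau^*T_1\tau$ is an admissible series without constant term, and $N(\lambda)$ is its Neumann series.
\end{proof}

\subsection{From the disk to the plane}
Let $\mathcal E$ be the set of scalar functions of $\lambda$ appearing in \eqref{e:int}, for some fixed $a\in\C$, or else the set of those appearing in \eqref{e:nonint}. Each function is counted once. Let $\mathcal E_0=\{1,\lambda^2,\lambda^4,\dots\}\subset\mathcal E$.

\begin{lem}\label{l:glue}
Suppose that for every $\rho>\rho_0$ we have
\begin{equation}\label{e:Uexp}
U(\lambda)=\sum_{b\in\mathcal E}U_b\,b(\lambda)
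\end{equation}
for small $\lambda$, with absolute convergence in operator norm. Suppose also that for each $b\notin\mathcal E_0$ the rank of $U_b$ is bounded independently of $\rho$. Then there are operators $B_b\colon L^2_c\to\dom_\loc$, of finite rank for $b\notin\mathcal E_0$, such that $(B_bf)|_D=U_b\iota^*f$ whenever $f$ is supported in $D$. For $\chi\in C_c^\infty(D)$ and small $\lambda$,
\[
\chi R(\lambda)\chi=\sum_{b\in\mathcal E}\chi B_b\chi\,b(\lambda).
\]
The sum of the $L^2\to\dom$ norms of the terms converges uniformly on every subset of $\{\lambda\in\Lambda:|\lambda|<1\}$ on which $\sum\|U_b\||b(\lambda)|$ does.
\end{lem}

\begin{proof}
We first note that such a series determines its coefficients. Each $b\in\mathcal E$ has the form $\lambda^{2\sigma}(\log\lambda-a)^k$ with $\sigma\ge0$ and $k\le\sigma$. Fix a small $\lambda_0$ at which the series converges absolutely. For all sufficiently small $\lambda$ and all $b$ we then have $|b(\lambda)|\le|\lambda/\lambda_0|^{\sigma}|b(\lambda_0)|$. So, for any $J$, the terms with $\sigma\ge J$ sum to $O(|\lambda|^J)$. The remaining terms are finite in number and have distinct orders of magnitude as $\lambda\to0$. Uniqueness follows.

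By this and Lemma \ref{l:disk}, the functions $U_b\iota^*f$, for all large $\rho$, are restrictions of a single function, which we call $B_bf$. Finitely many linearly independent functions remain independent on a large disk, so the rank bound for $U_b$ passes to $B_b$.

To obtain convergence in $\dom$, apply $P+1$ to $\chi R(\lambda)\chi$. This gives
\[
\chi R(\lambda)\chi=(P+1)^{-1}\Big(\chi^2+\big((1+\lambda^2)\chi+[P,\chi]\big)U(\lambda)\iota^*\chi\Big).
\]
Here $[P,\chi]\colon V\to L^2$ is bounded by \eqref{e:comm}, and $(P+1)^{-1}\colon L^2\to\dom$ is bounded. Since $1\in\mathcal E$ and $\lambda^2\mathcal E\subset\mathcal E$, inserting \eqref{e:Uexp} yields an expansion over $\mathcal E$, in operators $L^2\to\dom$, with the stated convergence. By uniqueness its coefficients are $\chi B_b\chi$. As $\rho$ and $\chi$ are arbitrary, $B_b$ maps into $\dom_\loc$.
\end{proof}

\section{Resolvent expansion for integer total flux}\label{s:int}

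Let $\beta\in\Z$. It remains to put back the mode $l=\beta$. Define $g\in V$, and a rank one operator $\Pi$ on $V$, by
\[
\langle v,g\rangle_V=v_\beta(\rho),\qquad \Pi v=\langle v,g\rangle_V\,g,\qquad v\in V.
\]
Then $g_\beta(\rho)=\|g\|_V^2$ and $U^{-1}=N^{-1}+t_0\Pi$.

\subsection{The function $G$}
The following lemma shows that the constant $a$ we are about to meet does not depend on $\rho$.

\begin{lem}\label{l:G}
The function $G$ of Theorem \ref{t:int} exists and is unique. For every $\rho>\rho_0$,
\[
G|_D=\sqrt{2\pi}\,g,\qquad C_{\vec A}=\log\rho-\|g\|_V^2 .
\]
\end{lem}

\begin{proof}
Extend $g$ to $r>\rho$ by setting
\[
g_\beta(r)=\|g\|_V^2+\log(r/\rho),\qquad g_l(r)=g_l(\rho)(\rho/r)^{\nu_l}\quad\text{for }l\ne\beta .
\]
The traces on $\partial D$ match and $\sum\nu_l|g_l(\rho)|^2<\infty$, so $g$ is locally in the form domain. Each $g_l$ is annihilated by the operator in \eqref{e:ode}. For $v\in C_c^\infty(\R^2\setminus S)$, integrating by parts in each mode over $r>\rho$ therefore gives
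\[
\int_{\R^2}\nabla_Ag\cdot\overline{\nabla_Av}
=\int_D\nabla_Ag\cdot\overline{\nabla_Av}-\sum_l\rho g_l'(\rho+)\overline{v_l(\rho)}
=\langle g,v\rangle_V-\overline{v_\beta(\rho)}=0 .
\]
Thus $G=\sqrt{2\pi}\,g$ satisfies $PG=0$, and $G\in\dom_\loc$ by \eqref{e:comm}. By construction,
\[
e^{-i(\phi+\beta\theta)}G=\log r-\log\rho+\|g\|_V^2+O(1/r).
\]
If $u$ is the difference of two functions with the properties required of $G$, then $u$ is bounded at infinity. By \eqref{e:ode}, each $u_l$ is a multiple of $r^{-\nu_l}$. The right side of \eqref{e:green} then vanishes, so $u|_D=0$ for every $\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{t:int}}
Put $L=\log\lambda-a$. By Lemma \ref{l:G} and the definition of $a$,
\[
\log(z/2)+\gamma=L+\|g\|_V^2 .
\]
By \eqref{e:K0} and $K_1=-K_0'$,
\[
K_0(z)=-L-\|g\|_V^2+h_0,\qquad zK_1(z)=1+h_1,
\]
where $h_0$ and $h_1$ are series in $\lambda^2,\lambda^2L$ without constant term. Then $t_1=-\rho^2\lambda^2K_0(z)/(1+h_1)$ is also such a series. By Lemma \ref{l:main}, $N$ is an admissible series in $\lambda^2,\lambda^2L$ with constant term $I$. It follows that
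\[
K_0(z)+zK_1(z)\langle Ng,g\rangle_V=-L+h,
\]
where $h$ is a series in $\lambda^2,\lambda^2L$. It has no constant term, because the two contributions $\mp\|g\|_V^2$ cancel.

Since $t_0=zK_1(z)/K_0(z)$, the formula for the inverse of a rank one perturbation gives
\begin{equation}\label{e:rankone}
U=N-\frac{t_0\,N\Pi N}{1+t_0\langle Ng,g\rangle_V}
=N+\frac{1+h_1}{L-h}\,N\Pi N
=N+\sum_{m=0}^\infty L^{-m-1}h^m(1+h_1)N\Pi N .
\end{equation}
As $(L-h)^{-1}=L^{-1}(1-L^{-1}h)^{-1}$, this is a series in $\lambda^2,\lambda^2L,L^{-1}$. It is admissible, because $N$ is admissible and all the other terms contain the factor $\Pi$. The three variables tend to zero with $|\lambda|$, uniformly on each sector $|\arg\lambda|\le\varphi$. So the sum of the norms of the terms converges uniformly near zero on each sector.

We now read off the exponents. A monomial of degree $j$ in $\lambda^2,\lambda^2L$ equals $\lambda^{2j}L^{k'}$ with $0\le k'\le j$. In $h^m(1+h_1)N\Pi N$ only degrees $j\ge m$ occur. Hence every monomial in \eqref{e:rankone} equals $\lambda^{2j}L^k$ with $-j-1\le k\le j$, and each pair $(j,k)$ comes from finitely many monomials. The terms with $j=0$ are $I+L^{-1}\Pi$. Collecting terms and applying Lemma \ref{l:glue} proves \eqref{e:int}, with its convergence and rank statements. Finally, for $f$ supported in $D$,
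\[
(B_{0,-1}f)|_D=\Pi\iota^*f=\Big(\int f\bar g\Big)g=\frac1{2\pi}\Big(\int f\bar G\Big)G|_D .
\]
This completes the proof.\qed

\section{Resolvent expansion for non-integer total flux}\label{s:nonint}

Let $\beta\notin\Z$, so that $U=N$.

\subsection{Proof of Theorem \ref{t:nonint}}
For $\mu\in\{\mu_m,\mu_M\}$, the identity $K_{\mu-1}=K_{1-\mu}$ gives
\[
t_\mu=z^{2\mu}\,\frac{z^{1-\mu}K_{1-\mu}(z)}{z^\mu K_\mu(z)} .
\]
By \eqref{e:Kmu}, this is a series in $\lambda^2,\lambda^{2\mu_m},\lambda^{2\mu_M}$ without constant term. By Lemma \ref{l:main}, $U$ is an admissible series in the same variables. Their moduli depend only on $|\lambda|$, so the sum of the norms of the terms converges uniformly on $\{\lambda\in\Lambda:|\lambda|<\epsilon\}$ for some $\epsilon>0$.

Because $\lambda^{2\mu_m}\lambda^{2\mu_M}=\lambda^2$, every monomial equals $\lambda^{2(j+k\mu_m)}$ or $\lambda^{2(j+k\mu_M)}$ for some integers $j,k\ge0$. Each power of $\lambda$ comes from finitely many monomials. We collect these and apply Lemma \ref{l:glue}. The coefficient of $\lambda^{2j}$ is named $B_{j,0}$. Every other coefficient has finite rank, and is named $B_{j,k}$ or $B'_{j,k}$, with $k>0$, according to its exponent. When $\beta$ is rational an exponent can have several labels. We then use one of them, choosing $(j,0)$ when it is available, and set the operators with the other labels equal to zero. This proves the theorem.\qed

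\subsection{Proof of Theorem \ref{t:riem}}
Let $d=q/\gcd(2,q)$. Then $\Z+\frac2q\Z=\frac1d\Z$, so $\Lambda_q$ is the Riemann surface of $\zeta=\lambda^{1/d}$. All exponents in \eqref{e:nonint} are nonnegative elements of $\frac1d\Z$, so $\chi R(\lambda)\chi$ is a holomorphic function of $\zeta$ near $\zeta=0$. In particular,
\[
\chi R(e^{2\pi id}\lambda)\chi=\chi R(\lambda)\chi\qquad\text{for }\lambda\in\Lambda,\ |\lambda|<\epsilon .
\]
Both sides are meromorphic on $\Lambda$ by \cite[Section 3]{my}, so they agree everywhere. Thus $\chi R(\lambda)\chi$ descends to $\Lambda_q$ for every $\chi$.\qed

\end{document}
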